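\documentclass[12pt, a4paper, reqno]{amsart}
\usepackage{amssymb,amsmath}

\def\Ad{\operatorname{Ad}}
\def\supp{\operatorname{supp}}
\def\id{\operatorname{id}}
\def\rt{\operatorname{rt}}
\def\lt{\operatorname{lt}}
\def\dashind{\operatorname{\!-Ind}}
\def\HH{\mathcal{H}}
\def\VV{\mathcal{V}}
\def\KK{\mathcal{K}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\begin{document}

\title[Extending covariant representations]{A direct proof of the extension theorem for covariant representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note concerns the following question about a $C^*$-dynamical system $(A,G,\alpha)$.

\begin{problem}\label{prob}
Suppose that $N\subset K$ are closed subgroups of $G$, with $N$ normal in $G$, and that $(\pi,U)$ is a covariant representation of $(A,N,\alpha)$. When can $U$ be extended to a representation $V$ of $K$, on the same space, in such a way that $(\pi,V)$ is still covariant?
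\end{problem}

For irreducible representations of groups the question goes back to Clifford and Mackey \cite{clifford,mackey}. An Huef, Kaliszewski, Raeburn and Williams answered it in general \cite[Theorem~3.1]{aHKRW}: $V$ exists exactly when right translation by $K/N$ is implemented by a unitary representation on the space induced from $(\pi,U)$ to $G$. Their proof is the only one we know of for arbitrary $K$. It builds a new bimodule from the symmetric imprimitivity theorem, identifies it with a tensor product of two of Green's bimodules, and then applies Green's imprimitivity theorem \cite{green} to both $N$ and $K$.

Here we prove their theorem, in the same generality, without any imprimitivity theorem or Morita equivalence. Multiplying the vectors of the induced space by functions in $C_c(G)$ produces a total subset of $L^2(G,\HH)$, and an operator implementing right translation by $k$ passes to $L^2(G,\HH)$. There it differs from ordinary right translation by an operator which commutes with multiplications and left translations. Such an operator is constant, and the constant is $V_k$.

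The closest earlier argument is that of an Huef, Kaliszewski and Raeburn for $K=G$ \cite[Theorem~2 and Corollary~4]{aHKR}, and the step of cancelling a translation and computing a commutant appears there. They carry it out on $L^2(G/N)$, which they reach by applying the Stone--von Neumann theorem to the right translations, and they return to $\HH$ through Green's theorem. This needs $K$ to be transitive on $G/N$. Working on $G$ with left translations removes that restriction and the need for both theorems. The formula for the easy implication is essentially in the closing remark of \cite{aHR}. Trivialising an induced representation by pulling it back to $G$ is a classical device (see \cite{vaes} for a modern version), and the compatibility of Green's bimodule with right translation was studied by Echterhoff \cite{ech}.

In \S\ref{sec-ind} we recall the usual function-space model for induced representations, and in \S\ref{sec-act} we prove the theorem. In \S\ref{sec-dual} the same method gives a single proof of the two analogues for coactions, \cite[Theorems~5.1 and~6.1]{aHKRW}. That section, unlike the others, quotes results from non-abelian duality, which we need in order to describe the bimodules in the statements.

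\subsection*{Conventions}
Groups are locally compact, and nothing is assumed to be separable. Representations of $C^*$-algebras are non-degenerate and are extended to multipliers without comment; representations of groups are unitary and strongly continuous. For functions on $G$ or a quotient group we write $\lt_t(f)(s)=f(t^{-1}s)$ and $\rt_t(f)(s)=f(st)$. We identify $L^2(G)\otimes\HH$ with the completion $L^2(G,\HH)$ of $C_c(G,\HH)$. For a closed normal subgroup $N$ we have $\Delta_G|_N=\Delta_N$, and
\[
Pz(sN)=\int_N z(sn)\,dn
\]
maps $C_c(G)$ onto $C_c(G/N)$. Left Haar measures are normalised so that
\begin{equation}\label{weil}
\int_G z(s)\,ds=\int_{G/N}Pz(sN)\,d(sN).
\end{equation}

\section{The induction process}\label{sec-ind}

Let $N$ be a closed normal subgroup of $G$ and $(\pi,U)$ a covariant representation of $(A,N,\alpha)$ on $\HH$. Let $\VV_c$ consist of the continuous functions $\xi:G\to\HH$ which have compact support modulo $N$ and satisfy $\xi(sn)=U_n^{-1}\xi(s)$ for $n\in N$. Let $\VV$ be its completion for the inner product $(\xi\,|\,\zeta)=\int_{G/N}(\xi(s)\,|\,\zeta(s))\,d(sN)$. Then $A$, $C_0(G/N)$ and $G$ act on $\VV$ by
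\begin{equation}\label{ops}
\begin{gathered}
(\rho(a)\xi)(s)=\pi(\alpha_s^{-1}(a))\xi(s),\qquad
(\mu(f)\xi)(s)=f(sN)\xi(s),\\
(W_t\xi)(s)=\xi(t^{-1}s).
\end{gathered}
\end{equation}
The formula $QF(s)=\int_N U_nF(sn)\,dn$ maps $C_c(G,\HH)$ into $\VV_c$, and it is onto because $Q(z\xi)=(Pz)\xi$ for $z\in C_c(G)$ and $\xi\in\VV_c$.

Green's bimodule $X_N^G$ induces from $\pi\rtimes U$ a representation of
\[
C:=(A\otimes C_0(G/N))\rtimes_{\alpha\otimes\lt}G
\]
on $X_N^G\otimes_{A\rtimes_\alpha N}\HH$, and it is standard that
\begin{equation}\label{model}
X_N^G\dashind(\pi\rtimes U)\ \text{ is unitarily equivalent to }\ (\rho\otimes\mu)\rtimes W
\end{equation}
(see \cite[\S5.1]{williams}). For completeness we recall why. The module $X_N^G$ is the completion of $C_c(G,A)$ for the inner product
\[
\langle x,y\rangle(n)=\Delta_N(n)^{-1/2}\int_G\alpha_s^{-1}\big(x(s)^*y(sn)\big)\Delta_G(s)^{-1}\,ds.
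\]
Put $F_{x,h}(s)=\Delta_G(s)^{-1/2}\pi(\alpha_s^{-1}(x(s)))h$. By \eqref{weil} and the covariance of $(\pi,U)$,
\[
(QF_{y,h'}\,|\,QF_{x,h})=\int_G\int_N\big(U_nF_{y,h'}(sn)\,\big|\,F_{x,h}(s)\big)\,dn\,ds
=\big(\pi\rtimes U(\langle x,y\rangle)h'\,\big|\,h\big),
\]
so $x\otimes h\mapsto QF_{x,h}$ is isometric. It has dense range because the $F_{x,h}$ include the functions $z\otimes\pi(a)h$, whose span is inductive-limit dense in $C_c(G,\HH)$. Finally, $a$, $f$ and $t$ act on $X_N^G$ by replacing $x(s)$ with $ax(s)$, $f(sN)x(s)$ and $\Delta_G(t)^{1/2}\alpha_t(x(t^{-1}s))$, and these replacements change $QF_{x,h}$ as in \eqref{ops}. From now on we treat \eqref{model} as an identification.

\section{The extension problem for actions}\label{sec-act}

Let $\beta$ be the action of $G/N$ on $C$ obtained from $\id\otimes\rt$.

\begin{thm}[{\cite[Theorem~3.1]{aHKRW}}]\label{main}
Let $(A,G,\alpha)$ be a dynamical system, let $N\subset K$ be closed subgroups of $G$ with $N$ normal in $G$, and let $(\pi,U)$ be a covariant representation of $(A,N,\alpha)$ on $\HH$. The following are equivalent.
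\begin{enumerate}
\item[(a)] There is a covariant representation $(\pi,V)$ of $(A,K,\alpha)$ on $\HH$ with $V|_N=U$.
\item[(b)] There is a representation $T$ of $K/N$ on $X_N^G\otimes_{A\rtimes_\alpha N}\HH$ for which the pair $(X_N^G\dashind(\pi\rtimes U),T)$ is covariant for $(C,K/N,\beta)$.
\end{enumerate}
\end{thm}

\begin{remark}
Composing $(\rho\otimes\mu)\rtimes W$ with $\beta_{kN}$ replaces $\mu$ by $\mu\circ\rt_{kN}$ and leaves $\rho$ and $W$ alone. So the covariance in (b) means that
\begin{equation}\label{cov}
\begin{gathered}
T_{kN}\rho(a)=\rho(a)T_{kN},\qquad T_{kN}W_t=W_tT_{kN},\\
T_{kN}\mu(f)=\mu(\rt_{kN}(f))T_{kN}.
\end{gathered}
\end{equation}
\end{remark}

The proof takes place in $L^2(G,\HH)$. On this space the formulas \eqref{ops}, with $f(s)$ in place of $f(sN)$, define representations $\tilde\rho$ of $A$, $\tilde\mu$ of $C_0(G)$ and $\widetilde W$ of $G$. We need two lemmas, the first of which is well known.

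\begin{lemma}\label{constant}
A bounded operator on $L^2(G,\HH)$ which commutes with every $\tilde\mu(f)$ and every $\widetilde W_t$ belongs to $1\otimes B(\HH)$.
\end{lemma}

\begin{proof}
For $f,g\in C_c(G)$, the operator $\tilde\mu(f)\int_G g(t)\widetilde W_t\,dt$ has the scalar kernel $(s,t)\mapsto f(s)g(st^{-1})\Delta_G(t)^{-1}$. The span of these kernels is inductive-limit dense in $C_c(G\times G)$, and hence dense in $L^2(G\times G)$. So our operator lies in $(\KK(L^2(G))\otimes1)'=1\otimes B(\HH)$.
\end{proof}

\begin{lemma}\label{pull}
For $z\in C_c(G)$, pointwise multiplication on $\VV_c$ extends to a bounded map $\xi\mapsto z\cdot\xi$ of $\VV$ into $L^2(G,\HH)$. The vectors $z\cdot\xi$ span a dense subspace, and
\begin{equation}\label{ip}
(z\cdot\xi\,|\,y\cdot\zeta)=\big(\mu(P(z\bar y))\xi\,\big|\,\zeta\big).
\end{equation}
\end{lemma}

\begin{proof}
For $\xi,\zeta\in\VV_c$, \eqref{ip} is an instance of \eqref{weil}, and boundedness follows. For density, we approximate $z\otimes h$, where $z\in C_c(G)$ and $h\in\HH$. Let $\varepsilon>0$ and $s\in G$. If $y\in C_c(G)$ is non-negative, has $Py(sN)=1$, and is supported close enough to $s$, then $Q(y\otimes h)$ is within $\varepsilon$ of $h$ at $s$, and hence near $s$. So $\supp z$ is covered by finitely many open sets $O_i$ on each of which some $\xi_i\in\VV_c$ is within $\varepsilon$ of $h$. A subordinate partition of unity $\{p_i\}$ gives $\|\sum_i(p_iz)\cdot\xi_i-z\otimes h\|\leq\varepsilon\|z\|_2$.
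\end{proof}

The following identities hold pointwise for $\xi\in\VV_c$, and so hold for all $\xi\in\VV$:
\begin{equation}\label{rel}
\begin{gathered}
\tilde\rho(a)(z\cdot\xi)=z\cdot\rho(a)\xi,\qquad
\tilde\mu(f)(z\cdot\xi)=(fz)\cdot\xi,\\
\widetilde W_t(z\cdot\xi)=\lt_t(z)\cdot W_t\xi.
\end{gathered}
\end{equation}
In the same way, if $R_t=\Delta_G(t)^{1/2}\rt_t$ is the right-regular representation on $L^2(G)$, then
\begin{equation}\label{onN}
(R_n\otimes U_n)(z\cdot\xi)=\Delta_G(n)^{1/2}\rt_n(z)\cdot\xi\quad\text{for $n\in N$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Given $V$ as in (a), define
\begin{equation}\label{defT}
(T_k\xi)(s)=\Delta_{G/N}(kN)^{1/2}\,V_k\xi(sk)\quad\text{for $k\in K$ and $\xi\in\VV_c$.}
\end{equation}
Since $V_k\xi(snk)=V_kU_{k^{-1}nk}^{-1}\xi(sk)=U_n^{-1}V_k\xi(sk)$, we have $T_k\xi\in\VV_c$. The modular factor makes $T_k$ isometric, $T_kT_l=T_{kl}$, and $T_n=1$ for $n\in N$. The function $k\mapsto(T_k\xi\,|\,\zeta)$ is continuous for $\xi,\zeta\in\VV_c$, being the integral of a jointly continuous function over a fixed compact subset of $G/N$. So $T$ is a representation of $K/N$ on $\VV$. The first relation in \eqref{cov} follows from $V_k\pi(\alpha_{sk}^{-1}(a))=\pi(\alpha_s^{-1}(a))V_k$, and the other two are immediate.

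Conversely, suppose that $T$ satisfies \eqref{cov}, and put $\sigma(k)=\Delta_G(k)/\Delta_{G/N}(kN)$. Then
\[
\sigma(k)P(\rt_k(z))=\rt_{kN}(Pz)\quad\text{for $z\in C_c(G)$.}
\]
Indeed, conjugation by $k$ rescales Haar measure on $N$, so the two sides agree up to a constant depending only on $k$, and by \eqref{weil} they have the same integral. We define
\begin{equation}\label{defS}
S_k(z\cdot\xi)=\sigma(k)^{1/2}\rt_k(z)\cdot T_{kN}\xi\quad\text{for $k\in K$.}
\end{equation}
By \eqref{ip} and \eqref{cov},
\[
\big(S_k(z\cdot\xi)\,\big|\,S_k(y\cdot\zeta)\big)
=\big(\mu(\rt_{kN}(P(z\bar y)))T_{kN}\xi\,\big|\,T_{kN}\zeta\big)
=(z\cdot\xi\,|\,y\cdot\zeta).
\]
So by Lemma~\ref{pull}, $S_k$ is a well-defined isometry of $L^2(G,\HH)$. Clearly $S_kS_l=S_{kl}$ and $S_e=1$. The coefficient
\[
\big(S_k(z\cdot\xi)\,\big|\,y\cdot\zeta\big)=\sigma(k)^{1/2}\big(\mu(P(\rt_k(z)\bar y))T_{kN}\xi\,\big|\,\zeta\big)
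\]
is continuous in $k$, because $k\mapsto P(\rt_k(z)\bar y)$ is continuous for the supremum norm. Thus $S$ is a representation of $K$.

From \eqref{cov} and \eqref{rel} we read off that $S_k$ commutes with $\tilde\rho(a)$, that it commutes with $\widetilde W_t$, and that $S_k\tilde\mu(f)=\tilde\mu(\rt_k(f))S_k$. The last two properties are shared by $R_k\otimes1$. So Lemma~\ref{constant} applies to $(R_k\otimes1)^{-1}S_k$, and there are unitaries $V_k$ on $\HH$ such that
\[
S_k=R_k\otimes V_k.
\]
Since $S$ and $R$ are representations, so is $V$. For $n\in N$ we have $T_{nN}=1$ and $\sigma(n)=\Delta_G(n)$, so comparing \eqref{defS} with \eqref{onN} gives $V_n=U_n$. Finally, apply $S_k\tilde\rho(a)=\tilde\rho(a)S_k$ to $z\otimes h$, where $z\in C_c(G)$ has $z(k)=1$. Both sides are continuous functions on $G$, and evaluating at $e$ gives $V_k\pi(\alpha_k^{-1}(a))h=\pi(a)V_kh$. Hence $(\pi,V)$ is covariant.
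\end{proof}

\begin{remark}
In both halves of the proof, $V$ and $T$ are related by
\[
(R_k\otimes V_k)(z\cdot\xi)=\sigma(k)^{1/2}\rt_k(z)\cdot T_{kN}\xi,
\]
and by Lemma~\ref{pull} this equation determines each from the other. So \eqref{defT} is a bijection between the extensions in (a) and the representations in (b).
\end{remark}

\section{The dual problem}\label{sec-dual}

Let $\delta$ be a non-degenerate full coaction of $G$ on $B$, with the conventions of \cite[Appendix~A]{BE}, and let $N\subset M$ be closed normal subgroups of $G$. We say that a covariant representation $(\pi,\omega)$ of $(B,G/M,\delta|)$ \emph{extends to $G/N$} if there is a covariant representation $(\pi,\nu)$ of $(B,G/N,\delta|)$ such that $\nu$ agrees with $\omega$ on $C_0(G/M)\subset C_b(G/N)$.

When $\delta$ is maximal, $Y_{G/M}^G$ denotes the Mansfield bimodule of \cite{KQmax}, which induces representations from $B\rtimes_{\delta|}(G/M)$ to $(B\rtimes_\delta G)\rtimes_{\widehat\delta}M$. When $\delta$ is Quigg-normal, it denotes the bimodule of \cite{KQnor}, which induces to the reduced crossed product by $M$.

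\begin{thm}[{\cite[Theorems~5.1 and~6.1]{aHKRW}}]\label{dual}
Let $\delta$ be maximal or Quigg-normal, let $(\pi,\omega)$ be a covariant representation of $(B,G/M,\delta|)$, and write $Y_{G/M}^G\dashind(\pi\rtimes\omega)$ as the integrated form of a covariant representation $(\eta,U)$ of $(B\rtimes_\delta G,M,\widehat\delta)$. Then $(\pi,\omega)$ extends to $G/N$ if and only if $C_0(M/N)$ has a representation $\phi$ in $\eta(B\rtimes_\delta G)'$ for which $(\phi,U)$ is covariant for $(C_0(M/N),M,\lt)$.
\end{thm}

The main step is a statement about actions, which we prove by the method of \S\ref{sec-act}. It takes the place of induction in stages and of the imprimitivity theorems for $N\subset M$, including the reduced version \cite[Theorem~6.2]{aHKRW}.

\begin{prop}\label{fibre}
Let $(A,G,\alpha)$ be a dynamical system and $(\eta,U)$ a covariant representation of $(A,M,\alpha)$ on $\HH$. Form $\rho$, $\mu$, $W$ and $\VV$ as in \S\ref{sec-ind}, with $M$ and $\eta$ in place of $N$ and $\pi$. The following are equivalent.
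\begin{enumerate}
\item[(a)] There is a representation $\phi$ of $C_0(M/N)$ in $\eta(A)'$ such that $(\phi,U)$ is covariant for $\lt$.
\item[(b)] There is a representation $\psi$ of $C_0(G/N)$ in $\rho(A)'$ such that $(\psi,W)$ is covariant for $\lt$ and $\psi|_{C_0(G/M)}=\mu$.
\end{enumerate}
\end{prop}

\begin{proof}
Given $\phi$, put $(\psi(f)\xi)(s)=\phi(f_s)\xi(s)$, where $f_s(mN)=f(smN)$. The map $s\mapsto f_s\in C_0(M/N)$ is continuous and $f_{sm}=\lt_m^{-1}(f_s)$, so $\psi(f)$ preserves $\VV_c$, and it has norm at most $\|f\|_\infty$. As $f$ runs through an approximate identity, $\phi(f_s)\xi(s)\to\xi(s)$ uniformly on compact sets, so $\psi$ is non-degenerate. It commutes with $\rho(A)$ because $\phi$ commutes with $\eta(A)$. The other two conditions hold because $(\lt_t(f))_s=f_{t^{-1}s}$ and $(gf)_s=g(sM)f_s$ for $g\in C_0(G/M)$.

Now suppose we are given $\psi$. By Lemma~\ref{pull}, each unitary $u\in\mu(C_0(G/M))'$ defines a unitary $z\cdot\xi\mapsto z\cdot u\xi$ of $L^2(G,\HH)$. Each $\psi(f)$ is a linear combination of such $u$, so
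\[
\tilde\psi(f)(z\cdot\xi)=z\cdot\psi(f)\xi
\]
defines a representation of $C_0(G/N)$ on $L^2(G,\HH)$. By \eqref{rel} and \eqref{onN}, it commutes with $\tilde\rho$, with $\tilde\mu$ and with $R_m\otimes U_m$ for $m\in M$, and $(\tilde\psi,\widetilde W)$ is covariant for $\lt$.

Let $\theta$ be the representation of $C_0(G\times G/N)$ with $\theta(g\otimes f)=\tilde\mu(g)\tilde\psi(f)$. For $g\in C_0(G/M)$ we have $\tilde\psi(g)=\tilde\mu(g)$, so $\theta$ kills the multiplier $g\otimes1-1\otimes g$. Hence $\theta$ factors through $C_0(\Omega)$, where $\Omega=\{(s,tN):sM=tM\}$. The formula $f^\sharp(s,tN)=f(s^{-1}tN)$ defines a non-degenerate homomorphism of $C_0(M/N)$ into $C_b(\Omega)$. Each $f^\sharp$ is invariant under diagonal left translation, so $\theta(f^\sharp)$ commutes with $\widetilde W$ as well as with $\tilde\mu$. By Lemma~\ref{constant}, $\theta(f^\sharp)=1\otimes\phi(f)$ for a representation $\phi$ of $C_0(M/N)$.

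Since $1\otimes\phi(f)$ commutes with $\tilde\rho(a)$, evaluation at $e$ shows that $\phi(f)$ commutes with $\eta(a)$. Conjugation by $R_m\otimes U_m$ corresponds under $\theta$ to replacing $s$ by $sm$, and $f^\sharp(sm,tN)=(\lt_m(f))^\sharp(s,tN)$. Thus $U_m\phi(f)U_m^*=\phi(\lt_m(f))$.
\end{proof}

To apply this, take $(A,\alpha)=(B\rtimes_\delta G,\widehat\delta)$. Let $D$ be $A\rtimes_\alpha G$ in the maximal case and $A\rtimes_{\alpha,r}G$ in the Quigg-normal case, and let $\epsilon$ be the dual coaction on $D$. We quote three facts, each about a single closed normal subgroup $H$ of $G$.
\begin{enumerate}
\item[(i)] If $\rho\rtimes W$ is a representation of $D$ and $\psi$ is a representation of $C_0(G/H)$ on the same space, then $(\rho\rtimes W,\psi)$ is covariant for $(D,G/H,\epsilon|)$ exactly when $\psi$ commutes with $\rho$ and $(\psi,W)$ is covariant for $\lt$. In this way $D\rtimes_{\epsilon|}(G/H)$ is identified with the full, respectively reduced, crossed product of $A\otimes C_0(G/H)$ by $G$ \cite[A.63--A.65]{BE}.
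\item[(ii)] There is a $D$--$B$ imprimitivity bimodule $E$, carrying an $\epsilon$--$\delta$ compatible coaction, such that the balanced tensor product $X_H^G\otimes Y_{G/H}^G$ is isomorphic to $E\rtimes(G/H)$. This is \cite[Corollary~6.4]{KQmax} in the maximal case, and \cite[Theorem~5.9]{BE}, with the reduced version of $X_H^G$, in the Quigg-normal case.
\item[(iii)] These coactions combine to give a coaction on the linking algebra $L$ of $E$, and $L\rtimes(G/H)$ is canonically the linking algebra of $E\rtimes(G/H)$ \cite[Lemma~3.10]{BE}.
\end{enumerate}
We use them in the same way as in the proof of \cite[Proposition~5.2]{aHKRW}.

\begin{proof}[Proof of Theorem~\ref{dual}]
Form $\rho$, $\mu$ and $W$ from $(\eta,U)$. By (ii) and \eqref{model}, $(\rho\rtimes W)\rtimes\mu$ is equivalent to the representation induced from $\pi\rtimes\omega$ by $E\rtimes(G/M)$.

We claim that $(\pi,\omega)$ extends to $G/N$ if and only if $(\rho\rtimes W,\mu)$ does. Suppose that $(\pi,\nu)$ is an extension of $(\pi,\omega)$. By (iii), $\pi\rtimes\nu$ is the $B$-corner of a representation $\Pi\rtimes\Psi$ of $L\rtimes(G/N)$. Restricting $\Psi$ to $C_0(G/M)$ gives a representation of $L\rtimes(G/M)$ with $B$-corner $\pi\rtimes\omega$. The two corners of a representation of a linking algebra are induced from each other, so its $D$-corner is equivalent to $(\rho\rtimes W)\rtimes\mu$. The $D$-corner of $(\Pi,\Psi)$ therefore provides an extension of $(\rho\rtimes W,\mu)$. Exchanging $B$ and $D$ proves the converse.

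By (i), $(\rho\rtimes W,\mu)$ extends to $G/N$ exactly when condition (b) of Proposition~\ref{fibre} holds, and that proposition completes the proof.
\end{proof}

\end{document}
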